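\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\mc{{\mathbb C}}
\def\bx{\beta^{\xi}}
\def\detq{{\det}_q}
\def\im{\operatorname{im}}
\def\tr{\operatorname{tr}}
\def\lm{\operatorname{lm}}
\def\End{\operatorname{End}}
\def\ci{{\cal I}}
\def\bi{{\bf i}}
\def\bj{{\bf j}}
\def\bk{{\bf k}}
\def\bl{{\bf l}}
\def\bm{{\bf m}}

\title{A short proof of the co-orbit theorem\\ for quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a transcendental deformation parameter, Domokos, Fioresi and Lenagan
determined the kernel of the co-orbit map at a regular point of the space of
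quantum matrices, and its image when the point is diagonal. A short proof of
their theorem is given, which needs neither corepresentation theory nor
Kostant's results on adjoint orbits. The kernel is found from the
antidiagonal terms of the characteristic polynomial, and the image from a
partial trace on tensor space, each followed by Nakayama's lemma. The proof
works in every characteristic. Their theorem on diagonal $2\times2$ matrices
is also recovered, with roots of unity allowed.
\end{abstract}

\section{Introduction}\label{intro}

Let $A={\cal O}(M_q)$ be the algebra of $N\times N$ quantum matrices, and
$H={\cal O}(GL_q)$ the Hopf algebra of the quantum general linear group, with
antipode $S$. In Sweedler notation, conjugation of matrices is quantized by
the coaction
\[\beta:A\to A\otimes H,\qquad \beta(f)=\sum f_2\otimes S(f_1)f_3.\]
A matrix $\xi$ of scalars satisfying the relations of $A$ is called a
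{\it point} of $M_q$. It gives a character $f\mapsto f(\xi)$ of $A$, and hence
the {\it co-orbit map}
\[\bx:A\to H,\qquad \bx(f)=\sum f_2(\xi)S(f_1)f_3.\]
At $q=1$ this sends $f$ to the function $g\mapsto f(g^{-1}\xi g)$.

The main theorem of Domokos, Fioresi and Lenagan
\cite[Theorems 5.4, 5.7, Corollary 5.8]{dfl} describes $\bx$ when $q$ is
transcendental over a field containing the entries of $\xi$. Call a matrix
{\it regular} if its centralizer in the matrix algebra has dimension $N$.
If $\xi$ is regular, then $\ker\bx$ is the right ideal generated by the
elements $\tau_r-\tau_r(\xi)$, where $\tau_1,\dots,\tau_N$ are the
coinvariants found in \cite{dl}. If $\xi$ is also diagonal, then $\im\bx$ is
the algebra ${\cal O}(D\backslash GL_q)$ of coinvariants for the diagonal
subgroup. The entries of $\xi$ may depend on $q$, in which case regularity is
required at $q=1$. We reprove all of this in Section~\ref{generic}.

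The argument of \cite{dfl} takes three facts from Kostant \cite{k}: the
equations of a regular orbit closure, the fact that the basic invariants form
a regular sequence, and the multiplicities in the coordinate ring of the
closure. The kernel is then obtained from a lemma on degree bounds and a
comparison of Hilbert series. The image is obtained by comparing
multiplicities, using the cosemisimplicity and the character theory of $H$.
Goodearl and Lenagan \cite[Proposition 1.1]{gl} later reduced arguments by
specialization at $q=1$ to Nakayama's lemma, and we borrow their device. It
leaves two things to be done. For the kernel, the classical theorem must be
supplied, with degree bounds. For the image, one needs finitely generated
modules to which Nakayama's lemma can be applied.

We do the first with a monomial order in which the coefficients of the
characteristic polynomial have squarefree, pairwise coprime leading terms.
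This gives the equations and the degree bounds together. For the second, which
is the main new point, we leave $H$ and work with the matrices $M$ on tensor
space whose conjugate by the generic quantum matrix has all its entries in
$\im\bx$. These matrices are preserved by three elementary operations, and at
$q=1$ the operations produce every weight-preserving matrix, by Lagrange
interpolation. Section~\ref{2x2} uses the same setting to recover the theorem
on $2\times2$ matrices \cite[Theorem 3.2]{dfl}; the proof of the main theorem
does not depend on that section. We do not revisit the other explicit
$2\times2$ calculations of \cite{dfl}.

The classical ingredients are not new. Squarefree antidiagonal degenerations
are familiar from Knutson \cite{kn}, and Jeffries, Pandey and Singh \cite{jps}
apply monomial orders to the coefficients of the characteristic polynomial.
Expressing a matrix product as a partial trace is standard in the invariant
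theory of matrices \cite{p}, and our interpolation step is the easy diagonal
case of Vust's double centralizer theorem (see \cite{bk}). On the quantum
side, Aizenbud and Yacobi \cite{ay} use filtrations to prove the related
result that $A$ is free over its coinvariants. The twisted adjoint action in
\eqref{eq:product} below also underlies the principal series of complex
quantum groups \cite{vy}. We use neither of these last two works.

We now fix notation. Let $R$ be a commutative integral domain and $q$ a unit
of $R$. The $R$-algebra $A$ has generators $x_{ij}$, $1\le i,j\le N$, and
relations
\begin{equation}\label{eq:relations}
\begin{gathered}
x_{ij}x_{il}=qx_{il}x_{ij},\qquad x_{ij}x_{kj}=qx_{kj}x_{ij},\qquad
x_{il}x_{kj}=x_{kj}x_{il},\\
x_{ij}x_{kl}-x_{kl}x_{ij}=(q-q^{-1})x_{il}x_{kj}\qquad(i<k,\ j<l).
\end{gathered}
\end{equation}
For sets $I=\{i_1<\dots<i_r\}$ and $J=\{j_1<\dots<j_r\}$ put
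$w(I)=i_1+\dots+i_r$ and
\[[I|J]=\sum_{s\in S_r}(-q)^{l(s)}x_{i_1j_{s(1)}}\cdots x_{i_rj_{s(r)}},
\qquad \tau_r=\sum_{|I|=r}q^{-2w(I)}[I|I].\]
The minor of size $N$ is $\detq$. We assume only the following standard facts
(see \cite{pw}, \cite[Chapter 9]{ks}), which hold over
${\mathbb Z}[q^{\pm1}]$ and hence over $R$. The algebra $A$ is a domain, and
the lexicographically ordered monomials form an $R$-basis. The element $\detq$
is central, and $H=A[\detq^{-1}]$ is a Hopf algebra with
\[\Delta[I|J]=\sum_L[I|L]\otimes[L|J],\qquad \varepsilon[I|J]=\delta_{IJ},
\qquad S^2(x_{ij})=q^{2(i-j)}x_{ij}.\]
In particular $H$ is torsion-free over $R$, and $S(\detq)=\detq^{-1}$.

The diagonal subgroup $D$ is given by the Hopf algebra map
$\pi_D:H\to R[t_1^{\pm1},\dots,t_N^{\pm1}]$, $x_{ij}\mapsto\delta_{ij}t_i$.
With $\lambda_D=(\pi_D\otimes\mathrm{id})\circ\Delta$, we set
\[B={\cal O}(D\backslash GL_q)=\{h\in H\mid\lambda_D(h)=1\otimes h\}.\]
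Finally, $A_{\le d}$ is the span of the monomials of degree at most $d$, and
for a point $\xi$ with entries in $R$ we write
\[u_r=\tau_r-\tau_r(\xi),\qquad \ci=\sum_{r=1}^Nu_rA.\]

\section{Co-orbit maps in matrix form}\label{matrix}

Two identities will be used. Since $S$ reverses products,
\begin{equation}\label{eq:product}
\bx(fg)=\sum g_2(\xi)\,S(g_1)\,\bx(f)\,g_3\qquad(f,g\in A).
\end{equation}
Applying $S$ to $\sum_IS([L|I])[I|J]=\delta_{JL}$, and using
$S^2[L|I]=q^{2w(L)-2w(I)}[L|I]$, we get
\begin{equation}\label{eq:trace}
\sum_Iq^{-2w(I)}S([I|J])\,[L|I]=q^{-2w(L)}\delta_{JL}.
\end{equation}
They give the easy inclusion for the kernel, known from \cite{dl,dfl}.

\begin{proposition}\label{easy}
The kernel of $\bx$ contains $\ci$.
\end{proposition}

\begin{proof}
We have $\beta[I|I]=\sum_{J,L}[J|L]\otimes S([I|J])[L|I]$, so
$\beta(\tau_r)=\tau_r\otimes1$ by \eqref{eq:trace}. Thus $\bx(u_r)=0$, and
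$\ker\bx$ is a right ideal by \eqref{eq:product}.
\end{proof}

Let $V=R^N$, with basis $v_1,\dots,v_N$. The basis vectors $v_\bi$ of
$V^{\otimes n}$ are indexed by words $\bi=i_1\cdots i_n$, and $e_{\bk,\bl}$
denotes a matrix unit. Put $x_{\bi\bj}=x_{i_1j_1}\cdots x_{i_nj_n}$. The
matrix $X_n=(x_{\bi\bj})$ has inverse $(S(x_{\bi\bj}))$. For
$M\in\End(V^{\otimes n})$ set
\[M^X=X_n^{-1}MX_n,\qquad\text{that is,}\qquad
M^X_{\bi,\bj}=\sum_{\bk,\bl}S(x_{\bi\bk})M_{\bk,\bl}\,x_{\bl\bj},\]
and let $C(M)\subseteq H$ be the $R$-span of the entries of $M^X$. Note that
$\bx(x_{\bi\bj})$ is the $(\bi,\bj)$ entry of $(\xi^{\otimes n})^X$.

Let $E_n\subseteq\End(V^{\otimes n})$ be the algebra of weight-preserving
matrices: it is spanned by the $e_{\bk,\bl}$ with $\bk$ a rearrangement of
$\bl$.

\begin{lemma}\label{span}
The algebra $B$ is the sum of the $C(M)$ with $M\in E_n$, $n\ge0$. In
particular, $\im\bx\subseteq B$ if $\xi$ is diagonal.
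\end{lemma}

\begin{proof}
As $\detq^{-d}=S(\detq^d)$, the products $S(x_{\bi\bk})x_{\bl\bj}$, with
factors of arbitrary lengths, span $H$. The algebra map $\lambda_D$ sends
$x_{lj}$ to $t_l\otimes x_{lj}$ and $S(x_{ik})$ to $t_k^{-1}\otimes S(x_{ik})$.
So $B$ is spanned by those products in which $\bk$ is a rearrangement of
$\bl$. These are the entries of the matrices $e_{\bk,\bl}^X$ with
$e_{\bk,\bl}\in E_n$. If $\xi$ is diagonal, then $\xi^{\otimes n}\in E_n$.
\end{proof}

Define a symmetric invertible matrix $T\in E_2$ by $Tv_{ii}=qv_{ii}$ and
\[Tv_{ji}=v_{ij},\qquad Tv_{ij}=v_{ji}+(q-q^{-1})v_{ij}\qquad(i<j).\]
Written out entry by entry, $TX_2=X_2T$ is the system \eqref{eq:relations};
this is the presentation of \cite{rtf}. Hence the matrix $T_a\in E_n$ that
acts as $T$ on the factors $a,a+1$ commutes with $X_n$. We shall also use the
quantum trace over the first factor,
\[\tr_q:E_{n+1}\to E_n,\qquad
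(\tr_qM)_{\bk,\bl}=\sum_kq^{-2k}M_{k\bk,k\bl}.\]

\begin{lemma}\label{operations}
Let $M\in E_n$.
\begin{itemize}
\item[(i)] If $C(M)\subseteq\bx(A_{\le d})$, then
$C(M\otimes\xi)\subseteq\bx(A_{\le d+1})$.
\item[(ii)] If $P,Q$ are products of the $T_a^{\pm1}$, then
$C(PMQ)\subseteq C(M)$.
\item[(iii)] If $n\ge1$, then $C(\tr_qM)\subseteq C(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $M^X_{\bi,\bj}=\bx(f)$, then \eqref{eq:product} gives
\[(M\otimes\xi)^X_{\bi i,\bj j}
=\sum_{k,l}\xi_{kl}\,S(x_{ik})\,M^X_{\bi,\bj}\,x_{lj}=\bx(fx_{ij}).\]

(ii) We have $(PMQ)^X=PM^XQ$.

(iii) By \eqref{eq:trace} for minors of size one,
\[\sum_iq^{-2i}M^X_{i\bi,i\bj}
=\sum_{k,l,\bk,\bl}S(x_{\bi\bk})
\Big(\sum_iq^{-2i}S(x_{ik})x_{li}\Big)M_{k\bk,l\bl}\,x_{\bl\bj}
=(\tr_qM)^X_{\bi,\bj}.\]
\end{proof}

\section{Diagonal $2\times2$ matrices}\label{2x2}

In this section $N=2$, the ring $R$ is a field, and $q$ is any non-zero
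element of it.

\begin{theorem}\label{thm-2x2}
Let $\xi=\mathrm{diag}(\xi_1,\xi_2)$ with $\xi_1\ne q^{2n}\xi_2$ for all
$n\ge0$. Then $\im\bx=B$ and $\ker\bx=\ci$.
\end{theorem}

\begin{proof}
Put $Y_n=\bx(A_{\le n})$. We show by induction that $C(M)\subseteq Y_n$ for
all $M\in E_n$; by Lemma~\ref{span} this gives the image. The case $n=0$ is
trivial. Assume the claim for $n$, and let $\bk=1^a2^b$ with $a+b=n$. The
matrix $P=T_n^{-1}\cdots T_{a+1}^{-1}T_a\cdots T_1$ sends $v_{1\bk}$ to
$q^av_{\bk1}$ and $v_{2\bk}$ to $q^{-b}v_{\bk2}$. Therefore
\begin{align*}
P(1\otimes e_{\bk,\bk})P^t&=q^{2a}e_{\bk1,\bk1}+q^{-2b}e_{\bk2,\bk2},\\
e_{\bk,\bk}\otimes\xi&=\xi_1e_{\bk1,\bk1}+\xi_2e_{\bk2,\bk2}.
\end{align*}
We have $C(1\otimes M)=C(M)$, because
$\sum_kS(x_{ik})x_{kj}=\delta_{ij}$. So by Lemma~\ref{operations} both
displayed matrices have their $C$ inside $Y_{n+1}$. They are linearly
independent since $\xi_1\ne q^{2n}\xi_2$, whence
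$C(e_{\bm,\bm})\subseteq Y_{n+1}$ for $\bm=\bk1,\bk2$. Every word of length
$n+1$ is a rearrangement of such an $\bm$. As $Tv_{21}=v_{12}$, products of
the $T_a^{\pm1}$ carry $v_\bm$ to any of its rearrangements, and
Lemma~\ref{operations}(ii) completes the induction.

Let $U_n$ be the span of the $(n+1)^2$ monomials
$x_{11}^\epsilon x_{12}^ax_{21}^b$ with $\epsilon\in\{0,1\}$ and
$\epsilon+a+b\le n$. From $\tau_1=q^{-2}x_{11}+q^{-4}x_{22}$ and
\[q^6\tau_2=x_{11}x_{22}-qx_{12}x_{21}=x_{22}x_{11}-q^{-1}x_{12}x_{21}\]
we see that $x_{22}\in U_1+\ci$, and that $x_{11}x_{22}$, $x_{22}x_{11}$ and
$x_{11}^2=q^2\tau_1x_{11}-q^{-2}x_{22}x_{11}$ lie in $U_2+\ci$. Since $x_{12}$
and $x_{21}$ commute with all generators up to powers of $q$, it follows that
$U_nx_{ij}\subseteq U_{n+1}+\ci$. Hence $A_{\le n}\subseteq U_n+\ci$, and
$\bx(U_n)=Y_n$.

Now $S(x_{22})=x_{11}\detq^{-1}$ and $S(x_{12})=-q^{-1}x_{12}\detq^{-1}$. So
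for $\bk=2\cdots2$ the subspace $C(e_{\bk,\bk})$ of $Y_n$ contains the
$(n+1)^2$ independent elements
$\detq^{-n}x_{11}^ax_{12}^{n-a}x_{21}^bx_{22}^{n-b}$, $0\le a,b\le n$. Thus
$\bx$ is injective on $U_n$ for every $n$, and $\ker\bx=\ci$.
\end{proof}

\section{Generic deformation parameter}\label{generic}

Now $N$ is arbitrary. We begin with the one commutative fact that is needed, a
form of \cite[Theorem 10]{k} with degree bounds. Let $X=(x_{ij})$ be a matrix
of commuting variables over a field $K$, and $c_r$ the sum of its principal
$r\times r$ minors.

\begin{lemma}\label{classical}
Let $\zeta\in M(N,K)$ be regular, and put $p_r=c_r-c_r(\zeta)$. If
$f\in K[x_{ij}]$ has degree at most $d$ and $f(X^{-1}\zeta X)=0$, then
$f=\sum_rp_rg_r$ with $\deg g_r\le d-r$.
\end{lemma}

\begin{proof}
The conclusion asks for a solution of a linear system, so we may take $K$
algebraically closed. Recall that a matrix is regular exactly when it has a
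cyclic vector, and is then similar to the companion matrix of its
characteristic polynomial.

First, $f$ vanishes at every common zero of the $p_r$. Indeed, such a zero is
$g^{-1}yg$, with $y$ in Jordan form and with the characteristic polynomial of
$\zeta$. Add $t\ne0,-1$ to each superdiagonal entry of $y$. The resulting
bidiagonal matrix $y_t$ has $v_N$ as a cyclic vector, so is similar to
$\zeta$. Thus the polynomial $f(g^{-1}y_tg)$ in $t$ has infinitely many roots,
and vanishes at $t=0$.

Give $x_{ij}$ the cost $ij$, and add costs over products. Order monomials by
degree; in equal degree let the cheaper monomial be the larger, and break ties
lexicographically. This is a monomial order. A term
$\prod_{i\in I}x_{i,s(i)}$ of $c_r$ costs $\sum_{i\in I}i\,s(i)$. By the
rearrangement inequality this is least only when $s$ reverses $I$, and then
only when $I=\{1,\dots,r\}$. So the leading monomial of $p_r$ is
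\[m_r=x_{1r}\,x_{2,r-1}\cdots x_{r1}.\]
The $m_r$ are squarefree and pairwise coprime. Polynomials with pairwise
coprime leading monomials form a Gr\"obner basis (Buchberger's criterion,
\cite[Chapter 2, \S9]{clo}). That is, every non-zero element of
$(p_1,\dots,p_N)$ has its leading monomial divisible by some $m_r$.

Suppose $f\neq0$. By the Nullstellensatz a power of $f$ lies in this ideal. So
some $m_r$ divides a power of the leading monomial $\lm(f)$, and being
squarefree it divides $\lm(f)$. Cancel the leading term of $f$ by subtracting
a scalar multiple of $p_r\lm(f)/m_r$. The difference again satisfies the
hypotheses, and we finish by induction on $\lm(f)$.
\end{proof}

From here on, $R$ is a discrete valuation ring with maximal ideal $\varpi R$
and residue field $K$, and $q\equiv1\pmod\varpi$. The example to keep in mind
is $R=K[q]_{(q-1)}$. A bar denotes reduction modulo $\varpi$. Thus
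$\bar A=K[x_{ij}]$, $\bar H=K[x_{ij}][\det^{-1}]$ and $\bar\tau_r=c_r$, while
$\bx$ reduces to the map $f\mapsto f(X^{-1}\bar\xi X)$.

\begin{theorem}\label{thm-kernel}
Let $\xi$ be a point of $M_q$ with entries in $R$, such that $\bar\xi$ is
regular. Then $\ker\bx=\ci$.
\end{theorem}

\begin{proof}
Put $Z_d=A_{\le d}\cap\ker\bx$ and $\ci_d=\sum_ru_rA_{\le d-r}$. By
Proposition~\ref{easy}, $\ci_d\subseteq Z_d$. Let $f\in Z_d$.
Lemma~\ref{classical}, applied to $\bar f$, gives $f=g+\varpi f'$ with
$g\in\ci_d$ and $f'\in A_{\le d}$. Then $\varpi\bx(f')=0$, so $f'\in Z_d$
because $H$ is torsion-free. Hence $Z_d=\ci_d+\varpi Z_d$. The module $Z_d$ is
finitely generated, so $Z_d=\ci_d$ by Nakayama's lemma.
\end{proof}

\begin{theorem}\label{thm-image}
Let $\xi$ be a diagonal matrix over $R$, such that the diagonal entries of
$\bar\xi$ are distinct. Then $\im\bx=B$.
\end{theorem}

\begin{proof}
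Consider the $R$-submodules
\[W_n=\{M\in E_n\mid C(M)\subseteq\im\bx\}.\]
By Lemma~\ref{span} it suffices to show that $W_n=E_n$ for $n\ge1$. As $E_n$
is finitely generated, by Nakayama's lemma it suffices to show that the image
$\bar W_n$ of $W_n$ in $\bar E_n$ is all of $\bar E_n$.

Modulo $\varpi$, the matrix $T_a$ becomes the flip $s_a$ of two adjacent
factors, and $\tr_q$ becomes the ordinary trace $\tr$ over the first factor.
So Lemma~\ref{operations} shows that each $\bar W_n$ is stable under
multiplication on either side by permutations of the factors, and that
\[\bar W_n\otimes\bar\xi\subseteq\bar W_{n+1},\qquad
\tr\bar W_{n+1}\subseteq\bar W_n.\]
Let $M\in\bar W_n$. Then $\bar\xi\otimes M$ lies in $\bar W_{n+1}$, being the
conjugate of $M\otimes\bar\xi$ by a permutation. Hence $\bar W_n$ contains
\[\tr\big(s_1(\bar\xi\otimes M)\big)
=(\bar\xi\otimes1\otimes\dots\otimes1)\,M;\]
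the $(b\bk,\bl)$ entry of either side is $\sum_a\bar\xi_{ba}M_{a\bk,\bl}$.

Thus $\bar W_n$, which contains the identity, is stable under left
multiplication by permutations and by
$\bar\xi\otimes1\otimes\dots\otimes1$. But these generate the algebra
$\bar E_n$. Indeed, each $e_{k,k}$ is a polynomial in $\bar\xi$ by Lagrange
interpolation, and conjugation by a permutation places it in any factor.
Products of these give every $e_{\bl,\bl}$, and $e_{\bk,\bl}=s\,e_{\bl,\bl}$
if the permutation $s$ sends $v_\bl$ to $v_\bk$. Therefore
$\bar W_n=\bar E_n$.
\end{proof}

The theorem of \cite{dfl} follows by extension of scalars.

\begin{corollary}\label{main}
Let $F$ be a field, and let $q\in F$ be transcendental over a subfield $K$.
Let $\xi$ be a point of $M_q$ whose entries lie in $K(q)$ and have no pole at
$q=1$, and suppose that its value at $q=1$ is regular. Then, over $F$,
\[\ker\bx=\sum_{r=1}^N(\tau_r-\tau_r(\xi))\,{\cal O}(M_q).\]
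If $\xi$ is also diagonal, then $\im\bx={\cal O}(D\backslash GL_q)$.
\end{corollary}

\begin{proof}
Take $R=K[q]_{(q-1)}\subseteq F$. A regular diagonal matrix has distinct
diagonal entries, so Theorems~\ref{thm-kernel} and \ref{thm-image} give the
two statements over $R$. Since $F$ is flat over $R$, tensoring with $F$
preserves kernels and images. It carries $\ci$, and by Lemma~\ref{span} also
$B$, to their counterparts over $F$.
\end{proof}

The case $F=K(q)$ gives \cite[Theorems 5.4 and 5.7]{dfl}. The case $F=\mc$,
with $K$ generated by the entries of $\xi$, gives \cite[Corollary 5.8]{dfl}.

\begin{remark}{\rm
The characteristic of $K$ played no role, and other choices of $R$ give
algebraic values of $q$. For example, let $q\in\mc$ be a root of unity of
order $p^m>1$, with $p$ prime, and take $R={\mathbb Z}[q]_{(1-q)}$. Both
conclusions then hold over $\mc$ for every integer diagonal matrix whose
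diagonal entries are distinct modulo $p$.}
\end{remark}

\begin{remark}{\rm
The variant $\alpha^\xi(f)=\sum f_2(\xi)f_3S(f_1)$ studied in \cite{dfl}
needs no separate proof. The opposite algebra of $H$ is
${\cal O}(GL_{q^{-1}})$, with the same generators, minors and
comultiplication, and with antipode $S^{-1}$. Mark its co-orbit maps and
coinvariants with a prime. Let $\theta$ be the automorphism
$x_{ij}\mapsto q^{2i}x_{ij}$ of $A$, and put $\zeta_{kl}=q^{-2k}\xi_{kl}$.
From $S(x_{ik})=q^{2(i-k)}S^{-1}(x_{ik})$ we get
$\alpha^\xi=\beta'^{\,\zeta}\circ\theta$. Moreover $\theta(\sigma_r)=\tau'_r$
and $\sigma_r(\xi)=\tau'_r(\zeta)$, where $\sigma_r=\sum_{|I|=r}[I|I]$. So the
results of this section hold for $\alpha^\xi$, with $\ci$ replaced by the left
ideal $\sum_rA(\sigma_r-\sigma_r(\xi))$. So does Theorem~\ref{thm-2x2}, under
the hypothesis that $\xi_1\ne q^{-2n}\xi_2$ for all $n\ge1$.}
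\end{remark}

\end{document}
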